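\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\CR}{\mathcal R}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title{\bfseries An elementary proof of Lechner's theorem on unitary
R-matrices with two eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lechner's theorem that the unitary R-matrices with spectrum $\{-1,q\}$,
$q\neq\pm1$, fall into at most eight families of equivalence classes is given
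a short proof by finite-dimensional linear algebra. The Cauchy--Schwarz
inequality, one recursion and one congruence suffice; neither subfactors nor
the representation theory of Hecke algebras are needed.
\end{abstract}

\section{Introduction}

The Yang--Baxter equation for an operator $R$ on $V\ot V$ is the identity
\begin{equation}\label{eq:YBE}
  R_1R_2R_1=R_2R_1R_2,
\end{equation}
where $R_k$ stands for $R$ acting on the factors $k,k+1$ of a tensor power
of~$V$. Throughout, $V$ is a Hilbert space of finite dimension $d$. A unitary
solution is called a \emph{unitary R-matrix of dimension $d$}. Much of the
interest in such matrices, in knot theory as in quantum computing, comes from
the representations $\rho_R^{(n)}$ of the braid groups $B_n$ on $V^{\ot n}$
that send the $k$-th generator to $R_k$. One compares R-matrices through
these representations \cite{LPW19,CL21}.

\begin{definition}
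We write $R\sim S$, and call $R$ and $S$ \emph{equivalent}, if
$\rho_R^{(n)}$ is unitarily equivalent to $\rho_S^{(n)}$ for all $n$.
\end{definition}

A unitary R-matrix with exactly two eigenvalues can be multiplied by a phase
so that its spectrum is $\{-1,q\}$. The involutive case $q=1$ was settled by
Lechner, Pennig and Wood \cite{LPW19}. For $q\neq\pm1$, Lechner \cite{Lec26}
showed that the class of $R$ is determined by $q$, $d$, and the normalized
trace $\eta$ of the spectral projection for $-1$. His main theorem
\cite[Thm.~3.4]{Lec26} says that only eight pairs $(q,\eta)$ can occur:
$q=\pm i$ with $\eta=\frac12$, and $q=e^{\pm i\pi/3}$ with
$\eta\in\{\frac13,\frac12,\frac23\}$. Moreover, the denominator of $\eta$
divides $d$. The Temperley--Lieb case is due to Bytsko \cite{Byt20}, and
Rowell and Wang \cite{RW12} had found a related integrality obstruction for
braid representations coming from fusion categories. The later papers
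\cite{GR26,Gal26} address the converse problem of constructing R-matrices.

The proof in \cite{Lec26} rests on two substantial theories. The analysis of
the II$_1$ subfactor of an R-matrix by Conti and Lechner \cite{CL21} is used
to show that the character of $R$ is a Markov trace. Wenzl's classification
of the $C^*$-representations and positive Markov traces of Hecke algebras
\cite{Wen88} then gives $q=e^{\pm2\pi i/\ell}$, with finitely many values of
$\eta$ for each $\ell$. Finally, a recursion quoted from Fredenhagen, Rehren
and Schroer \cite{FRS89} shows that $\cos^2\frac\pi\ell$ is rational, and the
known rational values of the cosine leave $\ell=4,6$.

This paper proves the same theorem without either theory. In
Section~\ref{sec:markov}, the Markov property is obtained by taking a single
trace of the Yang--Baxter equation and applying the Cauchy--Schwarz
inequality. In Section~\ref{sec:hecke}, we prove the recursion in a few lines
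and deduce that both $\eta$ and $1-\eta$ occur in the sequence $c_1=1$,
$c_{n+1}=1-x/c_n$, where $x=|1+q|^{-2}$. Reduction modulo a prime then shows
that $1/x$ is an integer, which gives the result (Theorem~\ref{thm:main}).
There is no need to show first that $q$ is a root of unity.

The plan of combining the Markov property with the rationality of traces of
projections is Lechner's. The recursion is that of the Jones--Wenzl
projections \cite{Jon83,Wen87} in its Hecke algebra form, and the use of
positivity to make it terminate is classical as well
\cite{DHR71,Jon83,Wen88,FRS89}. The steps that appear to be new are the proof
of Proposition~\ref{prop:markov} and the congruence argument. We also reprove
the statements that accompany the theorem in \cite{Lec26}: the completeness
of the invariants (Corollary~\ref{cor:invariants}) and the results on
representatives (Proposition~\ref{prop:examples}).

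\section{R-matrices, projections, and Markov traces}\label{sec:markov}

Let $\tau=d^{-n}\Tr$ be the normalized trace on $\End(V^{\ot n})$. We
identify an operator $Y$ with $Y\ot1$, which does not change $\tau(Y)$. For
$A\in\End V$, the symbol $A_k$ means $A$ acting on the $k$-th factor. The
normalized partial trace $\psi:\End(V\ot V)\to\End V$, defined by
$\psi(A\ot B)=\tau(B)A$, satisfies
\begin{equation}\label{eq:ptr}
  \tau(YX_n)=\tau\bigl(Y\psi(X)_n\bigr),
  \qquad Y\in\End(V^{\ot n}),\quad X\in\End(V\ot V).
\end{equation}

For $|q|=1$, $q\neq\pm1$, let $\CR_q$ be the set of unitary R-matrices with
spectrum $\{-1,q\}$, the \emph{Hecke R-matrices} with parameter $q$. A
unitary with this spectrum has the form
\[
  R=q-(1+q)P,\qquad \eta:=\tau(P)\in(0,1),
\]
with an orthogonal projection $P$. Multiplying out shows that
\eqref{eq:YBE} is equivalent to the Hecke relation
\begin{equation}\label{eq:P}
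  P_1P_2P_1-P_2P_1P_2=x(P_1-P_2),
  \qquad x:=\frac{q}{(1+q)^2}=\frac1{|1+q|^2}>\frac14 .
\end{equation}
In terms of the selfadjoint unitary $H:=2P-1$, the same relation reads
\begin{equation}\label{eq:H}
  H_1H_2H_1-H_2H_1H_2=(4x-1)(H_1-H_2).
\end{equation}
This is invariant under $H\mapsto-H$, so $1-P$ also satisfies \eqref{eq:P},
with the same $x$.

\begin{proposition}\label{prop:markov}
For $R\in\CR_q$ we have $\psi(P)=\eta\,1$. Hence $\tau$ has the Markov
property
\begin{equation}\label{eq:markov}
  \tau(YP_n)=\eta\,\tau(Y),\qquad Y\in\End(V^{\ot n}).
\end{equation}
\end{proposition}

\begin{proof}
The operator $A:=\psi(H)-\tau(H)1$ is selfadjoint and traceless, and we have
to show that it vanishes. Multiply \eqref{eq:H} by $A_1$ and apply $\tau$.
Since $H^2=1$ and $A_1$ commutes with $H_2$, the four terms are, by
\eqref{eq:ptr},
\begin{align*}
  \tau(A_1H_1H_2H_1)&=\tau\bigl(H_1A_1H_1\,\psi(H)_2\bigr)
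                      =\tau(H_1A_1H_1\,A_2),\\
  \tau(A_1H_2H_1H_2)&=\tau(A_1H_1)=\tau\bigl(A\,\psi(H)\bigr)=\tau(A^2),\\
  \tau(A_1H_2)&=\tau(A)\tau(H)=0.
\end{align*}
Together with the Cauchy--Schwarz inequality for $H_1A_1H_1$ and $A_2$, this
gives
\[
  4x\,\tau(A^2)=\tau(H_1A_1H_1\,A_2)\leq\tau(A^2).
\]
As $4x>1$, we get $A=0$. Now \eqref{eq:markov} follows from \eqref{eq:ptr}.
\end{proof}

The standard uniqueness argument for Ocneanu's trace \cite{Jon87} now yields
\cite[Cor.~3.2]{Lec26}. We need this only to label the equivalence classes.

\begin{corollary}\label{cor:invariants}
Two Hecke R-matrices are equivalent if and only if they have the same
parameters $q$, $\eta$ and $d$.
\end{corollary}

\begin{proof}
The three parameters can be read off from $\rho_R^{(2)}$. For the converse,
we first rewrite any word in $P_1,\dots,P_n$ as a linear combination of such
words containing $P_n$ at most once, with coefficients depending only on $x$.
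For $n=1$, use $P_1^2=P_1$. For $n>1$, consider a subword $P_nwP_n$ with $w$
a word in $P_1,\dots,P_{n-1}$. By induction we may assume that $w$ contains
$P_{n-1}$ at most once. Its other letters commute with $P_n$ and can be moved
outwards. We are left with $P_n^2$ or $P_nP_{n-1}P_n$, and $P_n^2=P_n$ or
\eqref{eq:P} lowers the number of letters $P_n$, as required.

For words $u,v$ in $P_1,\dots,P_{n-1}$, equation \eqref{eq:markov} gives
$\tau(uP_nv)=\eta\,\tau(vu)$. By induction on $n$, the value of $\tau$ on
every word depends only on $x$ and $\eta$. Since
$R^{\pm1}=q^{\pm1}-(1+q^{\pm1})P$, the character $d^n\tau\circ\rho_R^{(n)}$
depends only on $q,\eta,d$. A finite-dimensional unitary representation is
determined by its character up to unitary equivalence.
\end{proof}

As in \cite{Lec26}, the possibly empty class of Hecke R-matrices with
parameters $q,\eta,d$ is denoted by $[q,\eta,d]$.

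\section{The classes of unitary Hecke R-matrices}\label{sec:hecke}

Fix $R\in\CR_q$. Define real numbers, depending only on $x$, by
\begin{equation}\label{eq:c}
  c_1:=1,\qquad c_{n+1}:=1-\frac{x}{c_n}\quad\text{as long as }c_n>0.
\end{equation}
If $0<c_n\leq1$, then
\[
  c_n-c_{n+1}=\frac{x-c_n(1-c_n)}{c_n}\geq x-\frac14>0.
\]
So the sequence decreases and ends with a term $c_N\leq0$, where $N\geq2$.

Let $Q_n\in\End(V^{\ot n})$ be the orthogonal projection onto the common
kernel of $P_1,\dots,P_{n-1}$. Thus $Q_1=1$, $Q_2=1-P$, $Q_{n+1}\leq Q_n$,
and $Q_n$ commutes with $P_{n+1}$. The following recursion is well known,
cf.\ \cite{Wen87} and \cite[Prop.~3.1]{FRS89}.

\begin{lemma}\label{lem:recursion}
For $1\leq n\leq N$ we have $Q_n(c_n-P_n)Q_n=c_nQ_{n+1}$.
\end{lemma}

\begin{proof}
The case $n=1$ is clear. Suppose the formula holds for some $n<N$. Since
$P_nQ_{n+1}=0$, relation \eqref{eq:P} gives
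$P_{n+1}P_nP_{n+1}Q_{n+1}=xP_{n+1}Q_{n+1}$. Substituting the induction
hypothesis for the first factor $Q_{n+1}$ below, we find
\[
  c_nP_{n+1}Q_{n+1}P_{n+1}Q_{n+1}
  =Q_nP_{n+1}(c_n-P_n)P_{n+1}Q_{n+1}
  =(c_n-x)P_{n+1}Q_{n+1}.
\]
After division by $c_n$, this says that $P_{n+1}T=0$ for
$T:=Q_{n+1}(c_{n+1}-P_{n+1})Q_{n+1}$. Clearly also $P_jT=0$ for $j\leq n$.
Hence $T=Q_{n+2}T=c_{n+1}Q_{n+2}$.
\end{proof}

\begin{theorem}[Lechner]\label{thm:main}
Every unitary R-matrix with spectrum $\{-1,q\}$, $q\neq\pm1$, lies in one of
the classes
\[
  \bigl[\pm i,\tfrac12,2m\bigr],\quad
  \bigl[e^{\pm i\pi/3},\tfrac13,3m\bigr],\quad
  \bigl[e^{\pm i\pi/3},\tfrac23,3m\bigr],\quad
  \bigl[e^{\pm i\pi/3},\tfrac12,2m\bigr],\qquad m\in\mathbb N.
\]
\end{theorem}

\begin{proof}
The numbers $t_n:=\tau(Q_n)=d^{-n}\operatorname{rank}Q_n$ are rational,
non-negative and non-increasing. Taking the trace in
Lemma~\ref{lem:recursion} and using \eqref{eq:markov} gives
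\begin{equation}\label{eq:t}
  c_n(t_n-t_{n+1})=\eta\,t_n,\qquad 1\leq n\leq N.
\end{equation}
For $n=2$ this reads $(1-x)(t_2-t_3)=\eta(1-\eta)>0$. As $\eta=1-t_2$ is
rational, $x$ is a rational number less than $1$.

For $n=N$ the left side of \eqref{eq:t} is at most $0$, so $t_N=0$. Since
$t_1=1$, there is $k<N$ with $t_k>0=t_{k+1}$, and \eqref{eq:t} gives
$\eta=c_k$. The same argument for $1-P$ gives $1-\eta=c_l$ for some $l<N$.
Hence
\begin{equation}\label{eq:sum}
  c_k+c_l=1.
\end{equation}

Suppose that a prime $p$ divides the numerator of $x$, written in lowest
terms. In the ring of fractions with denominator prime to $p$ we then have
$x\equiv0\pmod p$. By \eqref{eq:c} and induction, each $c_n$ is a unit of
this ring with $c_n\equiv1\pmod p$. Then \eqref{eq:sum} says
$2\equiv1\pmod p$, which is false. So $1/x$ is an integer. Because
$\frac14<x<1$ and $1/x=2+2\re q$, two cases remain:
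\begin{alignat*}{3}
  x&=\tfrac12,\qquad & q&=\pm i,\qquad
     & (c_n)&=\bigl(1,\tfrac12,0\bigr),\\
  x&=\tfrac13,\qquad & q&=e^{\pm i\pi/3},\qquad
     & (c_n)&=\bigl(1,\tfrac23,\tfrac12,\tfrac13,0\bigr).
\end{alignat*}
Since $\eta=c_k\in(0,1)$, the pair $(q,\eta)$ is one of the eight listed.
Finally, $\eta d^2=\operatorname{rank}P$ is an integer, so the denominator of
$\eta$, being prime, divides $d$.
\end{proof}

We turn to the existence of representatives. Part a) below corresponds to
\cite[Prop.~3.6]{Lec26}; its proof uses the familiar Potts model projections
that underlie the Gaussian R-matrices \cite{GJ89}. Part b) is derived in
\cite{Lec26} from the list of all two-dimensional unitary R-matrices.
Proposition~\ref{prop:markov} makes that list unnecessary.

\begin{proposition}\label{prop:examples}
\leavevmode
\begin{enumerate}
\item[a)] The classes $[\pm i,\frac12,2m]$, $[e^{\pm i\pi/3},\frac13,3m]$ and
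$[e^{\pm i\pi/3},\frac23,3m]$ are non-empty for every $m\in\mathbb N$.
\item[b)] The classes $[e^{\pm i\pi/3},\frac12,2]$ are empty.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Let $b\in\{2,3\}$, $\omega=e^{2\pi i/b}$ and
$V=\mathbb C^b\ot\mathbb C^m$. Let $X,Z\in\End V$ be the shift and clock
matrices on $\mathbb C^b$, so that $X^b=Z^b=1$ and $ZX=\omega XZ$. Put
$U:=X\ot Z$. The projection $P:=\frac1b\sum_{j=0}^{b-1}U^j$ onto the fixed
space of $U$ has $\tau(P)=\frac1b$. From $U_1U_2=\omega U_2U_1$ we get
$P_1U_2^jP_1=P_2U_1^jP_2=0$ for $0<j<b$. Thus $P_1P_2P_1=\frac1bP_1$ and
$P_2P_1P_2=\frac1bP_2$. Hence $P$ and $1-P$ satisfy \eqref{eq:P} for both
values of $q$ with $|1+q|^2=b$, and they give the required R-matrices.

b) Suppose $R$ lies in one of these classes. Then $\psi(H)=0$ by
Proposition~\ref{prop:markov}. Conjugation by the tensor flip preserves
$\CR_q$, so the other partial trace of $H$ vanishes too. Therefore
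$H=\sum_{j,k=1}^3h_{jk}\,\sigma^j\ot\sigma^k$, with the Pauli matrices
$\sigma^j$ and a real matrix $h$. Writing $C$ for the cofactor matrix of $h$,
we have
\[
  1=H^2=\sum_{j,k}h_{jk}^2-2\sum_{j,k}C_{jk}\,\sigma^j\ot\sigma^k.
\]
So $h$ has rank one, and $H=A\ot B$ with traceless selfadjoint unitaries
$A,B$. Tracing out the first factor in \eqref{eq:H}, where $4x-1=\frac13$,
gives $BAB=-\frac13A$. This is impossible, since $BAB$ and $A$ are unitary.
\end{proof}

The classes $[e^{\pm i\pi/3},\frac12,2m]$ with $m\geq2$ were left undecided
in \cite{Lec26}. Galindo and Rowell \cite{GR26} have since found an element
of $[e^{i\pi/3},\frac12,4]$. Taking adjoints and tensoring with identities
extends this to both signs and all even $m$. The present paper makes no claim
about existence for odd $m\geq3$.

\end{document}
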